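# The exact range of Wiener's lemma and ℓᵖ-stability for matrices with off-diagonal decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finitely generated group and every admissible weight $v$, we decide whether ℓᵖ-stability in the weighted Schur algebra is independent of $p$, and whether Wiener's lemma holds. Both are equivalent to the divergence of one explicit series. On $\mathbb Z^n$ the condition is $\sum_r \log v(r)/(r\log^2 r)=\infty$. This answers Tessera's question on logarithmic decay in the negative. For convolution-dominated matrices on an arbitrary discrete group, we show that both properties hold exactly when the group is FC-hypercentral. With a recent theorem of Omland, it follows that every symmetric discrete group is rigidly symmetric.

## 1. Introduction

A matrix $A$ that is bounded on $\ell^p$, $1\le p\le\infty$, is *$\ell^p$-stable* if
$$\lambda_p(A)=\inf_{c\ne0}\|Ac\|_p/\|c\|_p>0.$$
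Sun [S2] gave a local criterion for the stability of convolution-dominated matrices. He deduced from it that, under polynomial decay, stability does not depend on $p$. We determine how much decay, and which index groups, such results require.

### The algebras

As in [GL], a weight $v=e^\varphi$ is *admissible* if $\varphi:[0,\infty)\to[0,\infty)$ is continuous and concave, $\varphi(0)=0$, and $\varphi(r)/r\to0$ as $r\to\infty$. On a countable metric space $X$, the *weighted Schur algebra* $\mathcal S_v(X)$ consists of the matrices $A=(a(x,y))$ with finite norm
$$\|A\|_v=\max\Big\{\sup_x\sum_y|a(x,y)|v(d(x,y)),\ \sup_y\sum_x|a(x,y)|v(d(x,y))\Big\}.$$

A *GRS weight* on a discrete group $G$ is a submultiplicative function $\omega:G\to[1,\infty)$ with $\omega(e)=1$, $\omega(g^{-1})=\omega(g)$ and $\omega(g^n)^{1/n}\to1$ for all $g$. The algebra $\mathcal C_\omega(G)$ of *convolution-dominated matrices* is defined by the norm
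$$\sum_{g\in G}\omega(g)\sup_x|a(x,xg)|.$$
We write $\mathcal C(G)$ when $\omega=1$.

Each of these is a Banach $*$-algebra $\mathcal A$ acting boundedly on every $\ell^p$. We consider four properties.

- **(W1)** Every $A\in\mathcal A$ that is $\ell^p$-stable for some $p$ has a left inverse in $\mathcal A$.
- **(W2)** There are $p\ne q$ such that every $\ell^p$-stable $A\in\mathcal A$ is $\ell^q$-stable.
- **(W3)** (Wiener's lemma.) If $A\in\mathcal A$ is invertible on $\ell^2$, then $A^{-1}\in\mathcal A$.
- **(W4)** $\mathcal A$ is symmetric: the spectrum of each $A^*A$ in $\mathcal A$ lies in $[0,\infty)$.

Property (W1) makes stability and spectrum independent of $p$. Clearly (W1)⇒(W2) and (W1)⇒(W3)⇒(W4).

### Previous results

*Schur algebras.* Gröchenig and Leinert [GL], building on Barnes [Ba], proved (W3) on $\mathbb Z^n$ when $v(r)\ge c(1+r)^\delta$ for some $c,\delta>0$. Sun [S1] treated spaces of polynomial growth. Tessera [T1] proved (W1) on doubling spaces under the same lower bound on $v$, which is still assumed in recent work such as [KB].

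Counterexamples were known for $v=1$ and for spaces containing a Lipschitz copy of the 3-regular tree [T1, T2]. Tessera asked whether the doubling and decay hypotheses can be relaxed, and specifically whether logarithmic decay suffices on $\mathbb Z$ [T1, §1.4]. On groups of intermediate growth there are positive results for convolution algebras whose weight outgrows the volume [SS, CW].

*Convolution-dominated matrices.* Shin and Sun [ShS] proved that stability in $\mathcal C(\mathbb Z^n)$ is independent of $p$. On groups of polynomial growth, Tessera proved (W1) under a polynomial lower bound on the weight and left the unweighted case open [T1, §1.3].

A discrete group is *symmetric* if $\ell^1(G)$ is symmetric. It is *rigidly symmetric* if $\ell^1(G)\hat\otimes\mathcal D$ is symmetric for every C\*-algebra $\mathcal D$ [LP, P]. Fendler, Gröchenig and Leinert [FGL] proved (W3) for $\mathcal C(G)$ when $G$ is amenable and rigidly symmetric. They asked whether symmetry suffices, and recorded the open problem of whether symmetric groups are rigidly symmetric.

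A group is *ICC* if every conjugacy class other than $\{e\}$ is infinite. It is *FC-hypercentral* if it has no nontrivial ICC quotient. For finitely generated groups this means virtually nilpotent. Omland [O] recently proved that symmetric discrete groups are FC-hypercentral, and sketched the converse.

### New results

**Theorem A.** *Let $G$ be an infinite finitely generated group with a word metric and balls $B_t$. Let $v=e^\varphi$ be admissible, and put*
$$J=\sum_{t=1}^\infty\frac{t\,\big(2\varphi(t)-\varphi(t-1)-\varphi(t+1)\big)}{\log|B_t|}.$$
*If $J=\infty$, then $\mathcal S_v(G)$ has all of (W1)–(W4). If $J<\infty$, it has none of them.*

The positive half holds on general metric spaces (Theorem 3.1).

**Corollary 1.** *In the setting of Theorem A:*

1. *If $G$ has polynomial growth, for example if $G=\mathbb Z^n$, then (W1)–(W4) hold if and only if*
$$\sum_{r\ge2}\frac{\log v(r)}{r\log^2r}=\infty.$$
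2. *If $G$ is the first Grigorchuk group and $v(r)=\exp(r^\beta)$ with $0<\beta<1$, they hold if and only if $\beta\ge\alpha_0$, where $\alpha_0\approx0.7674$ is the growth exponent of $G$.*
3. *They hold for some admissible weight if and only if $G$ has subexponential growth.*

Thus on $\mathbb Z$ all four properties fail for $v(r)=\log^a(e+r)$, for every $a>0$. Polynomial decay is nevertheless unnecessary: if $\log v(r)\asymp\log r/(\log\log r)^a$, they hold exactly when $a\le1$.

**Theorem B.** *Let $G$ be any discrete group. If $G$ is FC-hypercentral, then $\mathcal C_\omega(G)$ has (W1)–(W4) for every GRS weight, including $\omega=1$. This remains true for matrices whose entries are bounded operators on a Hilbert space. If $G$ is not FC-hypercentral, then $\mathcal C(G)$ has none of (W1)–(W4).*

**Corollary 2.** *Every symmetric discrete group is rigidly symmetric.*

The failure of (W1), (W3) and (W4) in Theorem B also follows from [O]. Our proofs use [O] only for Corollary 2. We do not treat rigid symmetry of non-discrete groups.

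### Sources of the methods

Commutator estimates and small changes of $p$ come from Sjöstrand's method and from [ABK, ShS, S2, T1]. Conjugation by exponential weights is the Combes–Thomas method. Our counterexamples draw on Kakutani's weighted shift, the van Emde Boas layout of a binary tree, the Horton–Strahler number, and the switching elements of [FHTV]. The induction in Lemma 5.1 parallels those in [O] and in Jaworski's Choquet–Deny theorem for FC-hypercentral groups.

## 2. Preliminaries

An admissible $\varphi$ is nondecreasing and satisfies $\varphi(ar)\le a\varphi(r)$ for $a\ge1$. Put
$$\mu_t=2\varphi(t)-\varphi(t-1)-\varphi(t+1)\ge0.$$
The increments of $\varphi$ decrease to zero. Hence, for integers $r\ge0$,
$$\varphi(r)=\sum_{t\ge1}\mu_t\min(r,t)\ \ge\ \sum_{t\le r}t\mu_t. \tag{1}$$

We use the Schur test in the following form. If $|m(x,y)|\le\gamma\,v(d(x,y))\,|a(x,y)|$, then the matrix $(m(x,y))$ has norm at most $\gamma\|A\|_v$ on every $\ell^p$.

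Write $\operatorname{spr}_p$ for the spectral radius on $\ell^p$. An *$\varepsilon$-tree shift* is a matrix $T$ such that:

- its entries lie in $[0,1]$;
- each row has at most one nonzero entry, and each column at most two;
- $\operatorname{spr}_p(T)\ge2^{1/p}e^{-\varepsilon}$ for all $p\in[1,\infty]$.

**Lemma 2.1.** *If $\mathcal A$ contains an $\varepsilon$-tree shift for every $\varepsilon>0$, then (W1)–(W4) all fail.*

*Proof.* A tree shift has norm at most $2^{1/p}$ on $\ell^p$. So if $q<p$ and $\varepsilon$ is small, then $\operatorname{spr}_q(T)>\|T\|_{p\to p}$. If $q>p$, apply this to the conjugate exponents and replace $T$ by $T^*$ to get the same inequality.

Choose $z$ of maximal modulus in the $\ell^q$-spectrum of $T$. Then $T-z$ is invertible on $\ell^p$. It is not $\ell^q$-stable, since boundary points of the spectrum are approximate eigenvalues. Thus (W2) fails.

In a symmetric Banach $*$-algebra, Pták's inequality $\operatorname{spr}(T)^2\le\operatorname{spr}(T^*T)$ holds [BD, §41]. For a tree shift, $T^*T$ is diagonal with entries at most $2$, while $\operatorname{spr}_{\mathcal A}(T)\ge\operatorname{spr}_1(T)\ge2e^{-\varepsilon}$. So (W4) fails, and with it (W3) and (W1). ∎

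## 3. Theorem A: the divergent case

Let $X$ be a metric space with integer-valued metric. This loses nothing, since replacing $d$ by $\lceil d\rceil$ does not change $\mathcal S_v(X)$. Suppose that numbers $h(t)\ge\log2$ satisfy
$$|B(x,mt)|\le e^{mh(t)}\qquad(x\in X,\ m,t=1,2,\dots). \tag{2}$$
On an infinite connected graph of bounded degree one can take $h(t)=\log\sup_x|B(x,t)|$. The next theorem therefore contains the first half of Theorem A.

**Theorem 3.1.** *If (2) holds and $\sum_t t\mu_t/h(t)=\infty$, then $\mathcal S_v(X)$ has (W1).*

The idea is to track stability under exponential weights, and to give up a little of the allowed exponential rate at each change of $p$. For a band matrix $M$, $\theta\in[0,1]$ and $\kappa\ge0$, put
$$\Lambda(M;\theta,\kappa)=\inf\frac{\|e^\psi Mc\|_{1/\theta}}{\|e^\psi c\|_{1/\theta}}.$$
The infimum is over finitely supported $c\neq0$ and $\kappa$-Lipschitz functions $\psi:X\to\mathbb R$.

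**Lemma 3.2.** *Let $\eta\ge0$, let $t\ge1$ be an integer, and suppose $|\theta-\theta'|\le\eta t/(2h(t))$. Then*
$$\Lambda(M;\theta',\kappa)\ge e^{-\eta t}\Lambda(M;\theta,\kappa+\eta).$$

*Proof.* We may assume $\theta\ne\theta'$ and $\Lambda:=\Lambda(M;\theta,\kappa+\eta)>0$. Put $p=1/\theta$, $q=1/\theta'$ and $s=1/|\theta-\theta'|$. Then $s\eta t\ge2h(t)$, so for every $y$,
$$\sum_xe^{-s\eta d(x,y)}\le\sum_{m\ge0}e^{(m+1)h(t)-2mh(t)}\le2e^{h(t)}\le e^{s\eta t}.$$
For finitely supported $w\ge0$ with $\|w\|_s=1$, define
$$\tilde w(x)=\max_yw(y)e^{-\eta d(x,y)}.$$
Then $\tilde w\ge w$, the function $\log\tilde w$ is $\eta$-Lipschitz, and $\|\tilde w\|_s\le e^{\eta t}$.

Fix $c$ and a $\kappa$-Lipschitz $\psi$. The vectors $f=e^\psi c$ and $g=e^\psi Mc$ are nonzero and finitely supported. By the definition of $\Lambda$,
$$\Lambda\|\tilde w^{\pm1}f\|_p\le\|\tilde w^{\pm1}g\|_p.$$

If $p<q$, take $w=(|f|/\|f\|_q)^{q/s}$. When $q=\infty$, take instead a point mass at a maximum of $|f|$. Then $\|wf\|_p=\|f\|_q$, and Hölder's inequality gives
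$$\Lambda\|f\|_q\le\Lambda\|\tilde wf\|_p\le\|\tilde wg\|_p\le e^{\eta t}\|g\|_q.$$

If $q<p$, take $w=(|g|/\|g\|_q)^{q/s}$. Then $\|g/\tilde w\|_p\le\|g\|_q$, and Hölder's inequality gives
$$\Lambda\|f\|_q\le e^{\eta t}\Lambda\|f/\tilde w\|_p\le e^{\eta t}\|g/\tilde w\|_p\le e^{\eta t}\|g\|_q.\qquad∎$$

**Proposition 3.3.** *Under the hypotheses of Theorem 3.1, an $\ell^p$-stable $A\in\mathcal S_v(X)$ is $\ell^q$-stable for every $q$.*

*Proof.* Normalize so that $\|A\|_v\le1$. By (1) and the divergence hypothesis, $\varphi$ is unbounded. Let $r_k$ be the least integer with $\varphi(r_k)\ge2^k$. Let $A_k$ be the truncation of $A$ to the entries with $d(x,y)\le r_k$. Then $\|A-A_k\|\le e^{-2^k}$ on all the $\ell^p$ spaces.

Put $\kappa_t=(\varphi(t)-\varphi(t-1))/16$. Then $\kappa_t\to0$, $\kappa_t-\kappa_{t+1}=\mu_t/16$, and
$$\kappa_tr\le\varphi(r)/16\quad\text{for integers }0\le r\le t. \tag{3}$$
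Set $L_k(\theta)=\Lambda(A_k;\theta,\kappa_{r_k})$.

*Starting the iteration.* If $\psi$ is $\kappa_{r_k}$-Lipschitz, then
$$\|e^\psi A_ke^{-\psi}-A\|_{p\to p}\le e^{-2^k}+\max_{r\le r_k}\,(e^{\kappa_{r_k}r}-1)e^{-\varphi(r)}.$$
By (3), for any fixed $R$ the maximum is at most $\max\{e^{\kappa_{r_k}R}-1,\ e^{-15\varphi(R)/16}\}$. It therefore tends to zero, and $\liminf_k L_k(1/p)\ge\lambda_p(A)>0$. Fix $k_0\ge3$ with $L_{k_0}(1/p)\ge e^{-2^{k_0-1}}$.

*The inductive step.* Put
$$D_k=\frac1{32}\sum_{r_k\le t<r_{k+1}}\frac{t\mu_t}{h(t)}.$$
We claim that for $k\ge k_0$,
$$L_k(\theta)\ge e^{-2^{k-1}}\ \text{ and }\ |\theta'-\theta|\le D_k\quad\Longrightarrow\quad L_{k+1}(\theta')\ge e^{-2^k}. \tag{4}$$

Write $u=2^k$. Move from $\theta$ to $\theta'$ by applying Lemma 3.2 to $A_k$ for $t=r_k,\dots,r_{k+1}-1$, with $\eta=\mu_t/16$ and $\kappa=\kappa_{t+1}$. By (1), the numbers $\eta t$ sum to at most $\varphi(r_{k+1}-1)/16\le u/8$. Hence
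$$\Lambda(A_k;\theta',\kappa_{r_{k+1}})\ge e^{-5u/8}.$$
If $\psi$ is $\kappa_{r_{k+1}}$-Lipschitz, then (3) gives
$$\|e^\psi(A_{k+1}-A_k)e^{-\psi}\|\le e^{-15\varphi(r_k)/16}\le e^{-15u/16}.$$
Thus $L_{k+1}(\theta')\ge e^{-5u/8}-e^{-15u/16}\ge e^{-u}$, which proves (4).

*Conclusion.* Since $\sum_k D_k=\infty$, finitely many applications of (4) give a $k$ with $L_k(1/q)\ge e^{-2^{k-1}}$. Therefore
$$\|Ac\|_q\ge\big(e^{-2^{k-1}}-e^{-2^k}\big)\|c\|_q$$
for finitely supported $c$. For $q<\infty$ we conclude by density.

For $q=\infty$, fix $o\in X$ and apply the inequality to $\chi_nc$, where $\chi_n=(1-d(\cdot,o)/n)_+$. We have $\|\chi_nc\|_\infty\to\|c\|_\infty$ and
$$\|A\chi_n-\chi_nA\|\le\sup_r\frac{\min(1,r/n)}{v(r)}\to0.$$
So the inequality holds for every bounded $c$. ∎

*Proof of Theorem 3.1.* Let $A$ be $\ell^p$-stable. By Proposition 3.3 it is $\ell^2$-stable, so $H=A^*A\in\mathcal S_v(X)$ is invertible on $\ell^2$. By the same proposition, $H$ is $\ell^1$- and $\ell^\infty$-stable. Its range in $\ell^1$ is thus closed, and is dense by duality. So $H$ is invertible on $\ell^1$. It suffices to show $H^{-1}\in\mathcal S_v(X)$, for then $H^{-1}A^*$ is the required left inverse.

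Put $\varphi_R(r)=\sum_{t>R}\mu_t\min(r,t)$. This function is nondecreasing and subadditive, and tends to zero pointwise as $R\to\infty$. On the integers, $\varphi-\varphi_R$ is nondecreasing and bounded by $\varphi(R)$. For every integer $N$,
$$\gamma_R:=\sup_{r\in\mathbb N}(e^{\varphi_R(r)}-1)e^{-\varphi(r)}\le\max\{e^{\varphi_R(N)}-1,\ e^{\varphi_R(N)-\varphi(N)}\}.$$
Hence $\gamma_R\to0$. Fix $R$ with $\gamma_R\|H\|_v\le\lambda_1(H)/2$.

For $y\in X$ and $n\ge1$, let $\psi=\min\{\varphi_R(d(\cdot,y)),n\}$. Then $|\psi(x)-\psi(x')|\le\varphi_R(d(x,x'))$, so the Schur test gives $\lambda_1(e^\psi He^{-\psi})\ge\lambda_1(H)/2$. This operator maps $e^\psi H^{-1}\delta_y\in\ell^1$ to $\delta_y$. Letting $n\to\infty$, we obtain
$$\sum_x|H^{-1}(x,y)|\,v(d(x,y))\le2e^{\varphi(R)}/\lambda_1(H).$$
The row sums obey the same bound, because $H^{-1}$ is self-adjoint. ∎

## 4. Theorem A: the convergent case

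Let $d(x,y)=|x^{-1}y|$ be the word metric. The function $h(t)=\log|B_t|$ is nondecreasing, subadditive and unbounded. Assume $J<\infty$. We construct tree shifts by embedding deep binary trees in $G$ so that long edges are rare along every branch.

### 4.1 Trees and grafting

An *$n$-tree* is a complete binary tree with $n$ levels whose $2^n-1$ vertices are distinct elements of $G$. Its edges may have any length. Given a constant $K$, to be fixed in §4.4, the *cost* of an edge $xy$ is $(\varphi(d(x,y))-K)_+$. The *rate* of an $n$-tree is the largest total cost of a root-to-leaf path, divided by $n$. Left translation preserves rates.

Let $\mathcal T\subset B_D$ be an $n$-tree of rate at most $\eta$. Let $(y_\alpha)$ be elements of $G$ indexed by the vertices of the complete $2^n$-ary tree with $m$ levels. Assume that:

- the translates $y_\alpha\mathcal T$ are pairwise disjoint;
- along each root-to-leaf path, the distances between successive $y_\alpha$ sum to at most $mL$.

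For each non-leaf $\alpha$, attach the $2^n$ translates indexed by its children to the leaves of $y_\alpha\mathcal T$, two to each leaf. This *grafting* produces an $mn$-tree. Each root-to-leaf path has $m-1$ new edges, of total length at most $m(2D+L)$. By concavity of $\varphi$, the new rate is at most
$$\eta+\varphi(2D+L)/n. \tag{5}$$

The following lemma supplies families $(y_\alpha)$.

**Lemma 4.1.** *Let a rooted tree have at most $\ell$ levels, and at most $\Delta\ge1$ children at each vertex. Let $s$ be the largest integer such that the complete $N$-ary tree with $s$ levels maps into it injectively, with children sent to descendants. Then the tree has at most $(N+1)^\ell\Delta^s$ vertices.*

*Proof.* Induct on $\ell$, the case $\ell=1$ being trivial. Each subtree at a child of the root has parameter at most $s$. Fewer than $N$ of them have parameter $s$, since otherwise the whole tree would have parameter at least $s+1$. So the number of vertices is at most
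$$1+(N-1)(N+1)^{\ell-1}\Delta^s+\Delta(N+1)^{\ell-1}\Delta^{s-1}\le(N+1)^\ell\Delta^s.\qquad∎$$

### 4.2 The scales

Consider only integers $i\ge5$ with $2^{i-1}\ge h(1)$. Let $\rho_i$ be the largest integer with $h(\rho_i)\le2^i$. Subadditivity gives
$$2^{i-1}\le h(\rho_i)\le2^i,\qquad\rho_{i+1}\ge2\rho_i. \tag{6}$$
Put $\sigma_i=\rho_i/2^i$ and $b_i=\varphi(\rho_i)/2^i$. The sequence $(\sigma_i)$ is nondecreasing.

**Lemma 4.2.** *There is an infinite set $I$ of indices with $\sum_{i\in I}b_i<\infty$, such that $\sigma_{j-1}\le2\sigma_i$ whenever $i<j$ are consecutive in $I$.*

*Proof.* If $(\sigma_i)$ is bounded, it has a positive limit, and $b_i=\sigma_i\varphi(\rho_i)/\rho_i\to0$. A sufficiently sparse set of large indices then works.

Otherwise start at any index, and let the successor of $i$ in $I$ be the least $j$ with $\sigma_j>2\sigma_i$. Fix an integer $t\ge1$.

If $\rho_i\le t$, subadditivity gives $h(t)\le2t\,h(\rho_i)/\rho_i$, so $\sigma_i\le2t/h(t)$. The numbers $\sigma_i$ at least double along $I$, so those with $\rho_i\le t$ sum to at most $4t/h(t)$.

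If $\rho_i>t$, then $2^i\ge h(t)$, and the corresponding numbers $2^{-i}t$ sum to at most $2t/h(t)$. Hence
$$\sum_{i\in I}2^{-i}\min(\rho_i,t)\le6t/h(t).$$
Multiply by $\mu_t$ and sum over $t$. By (1), $\sum_{i\in I}b_i\le6J$. ∎

### 4.3 Passing to the next scale

**Lemma 4.3.** *Let $i<j$ be consecutive in $I$. If $B_{2\rho_i}$ contains a $2^{i-3}$-tree $\mathcal T$ of rate at most $\eta$, then $B_{2\rho_j}$ contains a $2^{j-3}$-tree of rate at most $\eta+2^{13}(b_i+b_j)$.*

*Proof.* Put
$$n=2^{i-3},\qquad D=2\rho_i,\qquad R=\rho_{j-1},\qquad M=2^{j-1-i}.$$
By Lemma 4.2, $R\le DM$.

*Step 1.* We find an $n'$-tree $\mathcal T'\subset B_{\rho_j}$ of rate at most $\eta+2^{13}b_i$, where $n'$ is a power of two with $2^{j-10}\le n'\le2^{j-3}$.

If $M<64$, take $\mathcal T'=\mathcal T$. Suppose $M\ge64$. Let $Y\ni e$ be a maximal subset of $B_R$ whose points have mutual distances greater than $2D$. Every point of $B_R$ is within $2D$ of $Y$, so by (6),
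$$\log|Y|\ge h(R)-h(2D)\ge2^i(M/2-4).$$

Each $y\in Y\setminus\{e\}$ has a parent $y'\in Y$ with
$$d(y,y')\le5D,\qquad|y'|\le|y|-D.$$
Indeed, if $|y|\le3D$, take $y'=e$. Otherwise move a distance $3D$ from $y$ along a geodesic to $e$, and take a point of $Y$ within $2D$ of the point reached.

This makes $Y$ a tree rooted at $e$. It has at most $M+1$ levels, and each vertex has at most $\Delta=|B_{5D}|$ children, where $\log\Delta\le10\cdot2^i$. Apply Lemma 4.1 with $N=2^n$. Since $\log(N+1)\le n$,
$$M/2-4\le(M+1)/8+10s.$$
Thus $s\ge M/40$, and we obtain a family $(y_\alpha)$ in $Y$ with $m=M/64$ levels.

The translates $y_\alpha\mathcal T\subset y_\alpha B_D$ are disjoint. Along a root-to-leaf path, the $y_\alpha$ lie in order on one branch of $Y$, so their successive distances sum to at most $5DM=320Dm$.

Grafting gives a tree $\mathcal T'$ with $mn=2^{j-10}$ levels, contained in $B_{R+D}\subset B_{2R}\subset B_{\rho_j}$. By (5), its rate is at most
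$$\eta+\varphi(644\rho_i)/n\le\eta+2^{13}b_i.$$

*Step 2.* Put $n''=2^{j-3}$. We graft $\mathcal T'$ using $m=n''/n'$ levels, choosing the $y_\alpha\in B_{\rho_j}$ one at a time.

The union $U$ of the translates already chosen has fewer than $2^{n''}$ points. The next translate is disjoint from $U$ provided $y_\alpha\notin U(\mathcal T')^{-1}$. This excludes fewer than
$$4^{n''}<e^{2^{j-1}}\le|B_{\rho_j}|$$
elements, so a choice is always possible.

We obtain an $n''$-tree in $B_{2\rho_j}$. By (5), the rate increases by at most $\varphi(4\rho_j)/n'\le2^{12}b_j$. ∎

### 4.4 End of the proof of Theorem A

Given $\varepsilon>0$, choose $i\in I$ with $2^{14}\sum_{j\in I,\,j\ge i}b_j\le\varepsilon$. By (6), $B_{\rho_i}$ has enough points to hold a $2^{i-3}$-tree. Set $K=\varphi(2\rho_i)$, so that this tree has rate zero.

Lemma 4.3 now gives $n$-trees of rate at most $\varepsilon$ for an unbounded sequence of $n$. Since $G$ is infinite, we can translate them to be pairwise disjoint. Define
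$$T(x,y)=e^{-\operatorname{cost}(xy)}$$
if $x$ is a child of $y$ in one of these trees, and $T(x,y)=0$ otherwise.

Each row of $T$ has at most one nonzero entry and each column at most two. Also $T(x,y)v(d(x,y))\le e^K$, so $T\in\mathcal S_v(G)$.

If $o$ is the root of one of the $n$-trees, then $T^{n-1}\delta_o\ge e^{-\varepsilon n}$ at each of its $2^{n-1}$ leaves. Hence $\operatorname{spr}_p(T)\ge2^{1/p}e^{-\varepsilon}$ for all $p$. So $T$ is an $\varepsilon$-tree shift, and Lemma 2.1 applies. ∎

*Proof of Corollary 1.* For part 1, we have $h(t)\asymp\log(1+t)$ and
$$\sum_{r\ge2}\frac{\min(r,t)}{r\log^2r}\asymp\frac t{\log(1+t)}.$$
Multiply by $\mu_t$, sum over $t$, and use (1).

For part 2, $\mu_t\asymp t^{\beta-2}$, so $J\asymp\sum_t t^{\beta-1}/h(t)$. Now use the bound $h(t)\le Ct^{\alpha_0}$ of [Bt], and the bound $h(t)\ge c_\alpha t^\alpha$ for every $\alpha<\alpha_0$ of [EZ].

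For part 3, exponential growth gives $h(t)\ge ct$, so $J\le\varphi(1)/c<\infty$. If the growth is subexponential, choose distinct integers $t_k$ with $t_k/h(t_k)\ge2^k$, and take $\varphi(r)=\sum_k2^{-k}\min(r,t_k)$. ∎

## 5. Convolution-dominated matrices

### 5.1 Random products of finite sets

For finite $F\subset G$, write $\omega(F)=\sum_{g\in F}\omega(g)$. Then $\omega(FF')\le\omega(F)\omega(F')$.

**Lemma 5.1.** *Let $G$ be FC-hypercentral and let $\omega$ be a GRS weight. Let $F_1,F_2,\dots$ be independent, identically distributed, nonempty finite subsets of $G$, taking countably many values. If $\mathbb E\,\omega(F_1)<\infty$, then*
$$\lim_n\big(\mathbb E\,\omega(F_1\cdots F_n)\big)^{1/n}=1.$$

*Proof.* For a normal subgroup $N$, put
$$\omega_N(F)=\inf\{\omega(E):E\text{ finite},\ F\subset EN\}.$$
This is submultiplicative in $F$, so we may define
$$\gamma(N)=\lim_n\big(\mathbb E\,\omega_N(F_1\cdots F_n)\big)^{1/n}=\inf_n\big(\mathbb E\,\omega_N(F_1\cdots F_n)\big)^{1/n}.$$
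The function $\gamma$ is nonincreasing in $N$, and $\gamma(G)=1$. Let $\mathcal N$ be the set of normal subgroups with $\gamma(N)=\gamma(\{e\})$. We must show that $G\in\mathcal N$.

If $N$ is the union of a chain $(N_\alpha)$ in $\mathcal N$, then $\omega_{N_\alpha}(F)$ decreases to $\omega_N(F)$ for each finite $F$. The expectations converge too, since they are countable sums dominated by a convergent series. Hence $\mathbb E\,\omega_N(F_1\cdots F_n)\ge\gamma(\{e\})^n$ for all $n$, and $N\in\mathcal N$. By Zorn's lemma, $\mathcal N$ has a maximal element $N$.

Suppose $N\ne G$. Then $G/N$ has a nontrivial finite conjugacy class $C$. Choose a finite set $P\ni e$ whose image in $G/N$ is $\{e\}\cup C\cup C^{-1}$. The set $PN$ is invariant under conjugation, and $Z=\bigcup_kP^kN$ is a normal subgroup strictly larger than $N$. We first show that
$$\omega_N(P^k)^{1/k}\to1. \tag{7}$$

The group $Z/N$ is generated by finitely many elements whose centralizers have finite index. So its centre has finite index and is finitely generated. Let $z_1,\dots,z_l\in Z$ represent generators of this centre, and let the finite set $Q\ni e$ represent its cosets. For some integer $a$,
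$$QP\subset Q\{z_1^{m_1}\cdots z_l^{m_l}:|m_i|\le a\}N.$$
By induction, $P^k$ lies in the same set with $a$ replaced by $ak$. Thus
$$\omega_N(P^k)\le\omega(Q)\prod_{i=1}^l\sum_{|m|\le ak}\omega(z_i^m),$$
and the GRS condition gives (7).

Now fix $n$, and let $W,W_1,W_2,\dots$ be independent copies of $F_1\cdots F_n$. Put
$$\omega^{(b)}(W)=\inf\{\omega(E):E\text{ finite},\ W\subset EP^bN\}.$$
This is at most $\omega(W)$, and it decreases to $\omega_Z(W)$ as $b\to\infty$.

If $W_i\subset E_iP^bN$ for each $i$, conjugation invariance gives $W_1\cdots W_k\subset E_1\cdots E_kP^{bk}N$. Therefore
$$\mathbb E\,\omega_N(W_1\cdots W_k)\le\omega_N(P^{bk})\big(\mathbb E\,\omega^{(b)}(W)\big)^k.$$
Take $k$th roots and let $k\to\infty$, using (7). Then let $b\to\infty$. We obtain $\gamma(N)^n\le\mathbb E\,\omega_Z(W)$ for every $n$, so $\gamma(N)\le\gamma(Z)$. Thus $Z\in\mathcal N$, contradicting maximality. ∎

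### 5.2 The positive half of Theorem B

Here matrix entries may be operators on a Hilbert space $\mathcal H$, sequences take values in $\mathcal H$, and $|\cdot|$ denotes the norm of an entry or a value.

**Proposition 5.2.** *Let $G$ be FC-hypercentral and let $A\in\mathcal C_\omega(G)$ be $\ell^p$-stable. There is a function $k\ge0$ with $\sum_gk(g)\omega(g)<\infty$ such that*
$$|c(x)|\le\sum_gk(g)\,|(Ac)(xg)|\qquad(c\in\ell^\infty,\ x\in G). \tag{8}$$

*Proof.* Normalize so that $\lambda_p(A)=1$, and put $f(g)=\sup_x|a(x,xg)|$. Given a finite symmetric set $S\ni e$ and an integer $L\ge1$, define
$$\tau(g)=\begin{cases}f(g)/L,&g\in S,\\ f(g),&g\notin S.\end{cases}$$
Choose $S$ and $L$ so that $\sum_g\tau(g)\le1/2$. Put $U=S^L$ and $U_g=U\cup Ug$. Write $\|c\|_F=\|1_Fc\|_p$.

For finite $F$, let $\chi=L^{-1}\sum_{l=0}^{L-1}1_{FS^l}$. Then $1_F\le\chi\le1_{FU}$, and $|\chi(xg)-\chi(x)|\le1/L$ for $g\in S$. We have
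$$A(\chi c)(x)=\chi(x)(Ac)(x)+\sum_ga(x,xg)\big(\chi(xg)-\chi(x)\big)c(xg).$$
The term indexed by $g$ vanishes unless $xg\in FU_g$, and its norm is at most $\tau(g)|c(xg)|$. Stability, applied to $\chi c$, now gives
$$\|c\|_F\le\|Ac\|_{FU}+\sum_g\tau(g)\|c\|_{FU_g}. \tag{9}$$

Since (9) holds for every finite set $F$, it can be iterated. For $\mathbf g=(g_1,\dots,g_n)$, put $\tau(\mathbf g)=\prod_i\tau(g_i)$ and $U_{\mathbf g}=U_{g_1}\cdots U_{g_n}$. For $n=0$ these are $1$ and $\{e\}$. Starting from $F=\{x\}$, we get
$$|c(x)|\le\sum_{n<m}\sum_{\mathbf g\in G^n}\tau(\mathbf g)\|Ac\|_{xU_{\mathbf g}U}+\sum_{\mathbf g\in G^m}\tau(\mathbf g)\|c\|_{xU_{\mathbf g}}. \tag{10}$$

Let $u_n=\sum_{\mathbf g\in G^n}\tau(\mathbf g)\omega(U_{\mathbf g})$. We have $u_1<\infty$, because $\omega(U_g)\le2\omega(U)\omega(g)$. If $\tau\ne0$, apply Lemma 5.1 to the random set $U_g$, with $g$ chosen with probability proportional to $\tau(g)$. It gives $u_n\le2^{-n}e^{o(n)}$, a bound that is trivial if $\tau=0$.

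The last term of (10) is at most $u_m\|c\|_\infty$, so it tends to zero. Bounding $\ell^p$ norms by $\ell^1$ norms in the other terms proves (8) with
$$k=\sum_{n\ge0}\sum_{\mathbf g\in G^n}\tau(\mathbf g)1_{U_{\mathbf g}U}.$$
Finally, $\sum_gk(g)\omega(g)\le\omega(U)\sum_nu_n<\infty$. ∎

By (8), an $\ell^p$-stable $A$ satisfies $\|c\|_q\le\|k\|_1\|Ac\|_q$ for every $q$. In particular, $H=A^*A$ is invertible on $\ell^2$.

Apply Proposition 5.2 to $H$, obtaining a function $k_H$. Take $c=H^{-1}(\delta_y\xi)$ with $\xi\in\mathcal H$. Then (8) gives
$$|H^{-1}(x,y)|\le k_H(x^{-1}y).$$
So $H^{-1}A^*$ is a left inverse of $A$ in $\mathcal C_\omega(G)$. This proves (W1), and hence (W2)–(W4).

### 5.3 The negative half of Theorem B

Let $\pi:G\to Q$ be a surjection onto a nontrivial ICC group. We use the following separation property, as in [FHTV, O].

*For finite $P,E\subset Q$, there is $g\in Q$ such that the products $xgy$, with $(x,y)\in P\times P$, are distinct and lie outside $E$.*

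Indeed, an equality $xgy=x'gy'$ with $(x,y)\ne(x',y')$ forces $x\ne x'$. It confines $g$ to one coset of the centralizer of $x'^{-1}x$, which has infinite index. Avoiding $E$ excludes only finitely many further points. By B. H. Neumann's lemma [N], a group is not a finite union of cosets of subgroups of infinite index. So a suitable $g$ exists.

We construct increasing $2^j$-trees $\mathcal T_j\subset G$, rooted at $e$, on which $\pi$ is injective. Start with $\mathcal T_0=\{e\}$. Given $\mathcal T_j$, apply the separation property twice with $P=\pi(\mathcal T_j)$, and lift the results to $G$:

- choose $g_j$ using $E=\pi(\mathcal T_j)$;
- choose $g_j'$ using $E=\pi(\mathcal T_j\cup\mathcal T_jg_j\mathcal T_j)$.

Form $\mathcal T_{j+1}$ by attaching $yg_j\mathcal T_j$ and $yg_j'\mathcal T_j$ to each leaf $y$ of $\mathcal T_j$.

The union is an infinite binary tree. Let $\nu(l)$ be the exponent of $2$ in $l$. By construction, a vertex $y$ at depth $l-1$ has children $yg_{\nu(l)}$ and $yg'_{\nu(l)}$. Put $T(x,y)=e^{-\varepsilon\nu(l)}$ for these two children $x$, and let all other entries be zero. Then
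$$\|T\|_{\mathcal C(G)}\le2\sum_{j\ge0}e^{-\varepsilon j}<\infty.$$
Since $\sum_{l\le n}\nu(l)\le n$, we have $T^n\delta_e\ge e^{-\varepsilon n}$ at all $2^n$ vertices of depth $n$. So $T$ is an $\varepsilon$-tree shift. Lemma 2.1 completes the proof of Theorem B. ∎

### 5.4 Proof of Corollary 2

Let $G$ be a symmetric discrete group. By [O, Theorem 1.1], a symmetric ICC group is trivial. Symmetry passes to quotients, so $G$ is FC-hypercentral.

Let $\mathcal D\subset\mathcal B(\mathcal H)$ be a C\*-algebra. The map $f\mapsto(f(x^{-1}y))_{x,y}$ is an isometric $*$-embedding of $\ell^1(G)\hat\otimes\mathcal D=\ell^1(G;\mathcal D)$ into the algebra of convolution-dominated matrices with entries in $\mathcal B(\mathcal H)$. That algebra is symmetric by Theorem B, and symmetry passes to closed $*$-subalgebras. ∎
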